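\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Lm}{Lemma}[section]
\newtheorem{Ca}{Corollary}[section]
\newtheorem{Th}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\hg}{\widehat\gamma}
\newcommand{\wt}{\widetilde}
\numberwithin{equation}{section}

\begin{document}

\begin{frontmatter}
\title{A short proof of the trace theorem for Sobolev spaces with Muckenhoupt weight in the case $p=1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Tyulenev's description of the traces on $\R^n$ of the space $W^l_1(\R^{n+1},\gamma)$, where $l\in\mathbb N$ and $\gamma\in A_1^{\rm loc}(\R^{n+1})$. For $l=1$ the admissible tilings are the level sets of one monotone function of a dyadic cube, and the extension is a telescoping series of averages with Lipschitz radii. No covering lemma and no partition of unity is needed.
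\end{abstract}
\end{frontmatter}

\section{Introduction}

Gagliardo \cite{Gag} proved that the traces of $W^1_1(\R^{n+1}_+)$ fill $L_1(\R^n)$, and Peetre \cite{Pe} showed that no bounded extension operator in this theorem is linear. Weights depending only on the normal variable were studied in \cite{Gin}, \cite{MR}. General local Muckenhoupt weights were treated by Tyulenev, in \cite{T14} for $p>1$ and in \cite{T15} for $p=1$.

According to \cite{T15}, the trace space of $W^l_1(\R^{n+1},\gamma)$ is a Besov-type space of variable smoothness if $l>1$. If $l=1$, it is a space $Z(\{\gamma_{k,m}\})$ whose norm is an infimum over admissible systems of tilings of $\R^n$. The proof for $l=1$ has three laborious parts. The first is a covering lemma. The second is an inductive construction of tilings from cubes of two colours, with a separate summation argument for each colour. The third is a partition of unity whose gradients are estimated by counting cubes along boundaries.

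The space was later made explicit for logarithmic weights in \cite{HWWX}. Recently Tyulenev \cite{T26} replaced the infimum over tilings by a functional built from the level sets of local essential infima of $\gamma$, and passed from hyperplanes to Ahlfors--David regular sets. That proof is long and again includes a nonlinear algorithm. We do not consider this more general setting.

Our aim is to prove the theorems of \cite{T15} by a short argument, which rests on two observations. First, if $\gamma|\nabla f|$ is integrable, then so is $h(t)\gamma|\nabla f|$ for some $h$ that tends slowly to infinity as $t\to+0$. The maximal dyadic cubes on which the normalized weight $h\gamma$ exceeds $D^s$ form an admissible system, and the trace estimate becomes a geometric series. Second, any admissible system can be replaced by a decreasing sequence of Lipschitz radii. The differences of the averages with these radii can be extended one at a time, at a cost given by Fubini's theorem.

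Several ingredients are borrowed. Stopping when the weight crosses the terms of a geometric progression, and choosing layers in which the mass of $\nabla f$ decays geometrically, both come from \cite{T15}; here they are merged into one rule. Level sets of essential infima appear in \cite{T26}. The factor $h$ is a classical device in the spirit of de la Vall\'ee-Poussin. Extension by a telescoping series goes back to Gagliardo (see also Mironescu \cite{Mir}). Mollifiers of variable radius are standard \cite{Bu}, and the Lipschitz size function \eqref{eq:d} is of the kind used by David and Semmes \cite{DS}. The double averaging in \S\,3 is close to that of \cite{T14} and to the reproducing formula of Rychkov \cite{Ry}.

The case $l>1$ is proved in \S\,3. The main result, for $l=1$, is proved in \S\,4, which is independent of \S\,3. We use only elementary facts on unweighted Sobolev spaces and, to make the nonlinear extension operator continuous as well as bounded, the Bartle--Graves theorem.

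\section{Notation and basic definitions}

Points of $\R^{n+1}$ are written as $(x,t)$, and $\R^{n+1}_+=\{t>0\}$. Distances in $\R^n$ are measured in the maximum norm $|\cdot|$, and $B(x,r)=\{y:|y-x|<r\}$. Cubes are open and have sides parallel to the axes. A cube $Q$ has centre $x_Q$ and side length $r(Q)$, and $aQ$ is its concentric dilate. For $k\in\Z_+=\{0,1,\dots\}$ the family $\cD_k$ consists of the dyadic cubes $Q_{k,m}=2^{-k}(m+(0,1)^n)$, $m\in\Z^n$, and $\cD=\bigcup_{k\ge0}\cD_k$.

We write $g_G$ for the mean of $g$ over a set $G$. By $E^l(Q)\varphi$ we denote the distance in $L_1(Q)$ from $\varphi$ to the polynomials of degree less than $l$, and $E=E^1$. Constants implied by $\lesssim$ and $\approx$ depend only on $n$, $l$, the constant $C_\gamma$ below, and the parameters named in the statement at hand.

\begin{Def}
An almost everywhere positive function $\gamma\in L_1^{\rm loc}(\R^{n+1})$ belongs to $A_1^{\rm loc}(\R^{n+1})$ if
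\begin{equation}\label{eq:A1}
\gamma_J\le C_\gamma\essinf_J\gamma\qquad\text{for all cubes }J\subset\R^{n+1}\text{ with }r(J)\le1.
\end{equation}
\end{Def}

Such a weight is fixed from now on.

\begin{Remark}\label{R:large}
Inequality \eqref{eq:A1} holds for $r(J)\le a$ with a constant $C(n,C_\gamma,a)$. Indeed, if two unit cubes $J',J''$ overlap in measure at least $1/2$, then $\essinf_{J'}\gamma\le\gamma_{J'\cap J''}\le2C_\gamma\essinf_{J''}\gamma$. A cube with $1<r(J)\le a$ is covered by boundedly many unit cubes, any two of which are joined by a chain of such overlaps of bounded length.
\end{Remark}

For $x\in\R^n$, $r>0$ and $Q\in\cD$ put
$$
w(x,r)=\essinf_{B(x,r)\times(0,r)}\gamma,\qquad \omega(x)=w(x,1),\qquad \hg_Q=\gamma_{Q\times(0,r(Q))}.
$$
The function $w$ is positive and upper semicontinuous, hence Borel.

\begin{Lm}\label{L:w}
Let $a\ge1$, $0<r\le1$, $0<r'\le ar$ and $|x-x'|\le ar$. Then
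\begin{equation}\label{eq:w}
w(x,r)\lesssim r^{-n-1}\iint_{B(x,ar)\times(-ar,ar)}\gamma\lesssim w(x',r').
\end{equation}
\end{Lm}

\begin{proof}
The first inequality compares an essential infimum with a mean. The cube $J=B(x,2ar)\times(-2ar,2ar)$ contains both the domain of integration and $B(x',r')\times(0,r')$. By Remark~\ref{R:large}, the middle term is therefore $\lesssim\gamma_J\lesssim\essinf_J\gamma\le w(x',r')$.
\end{proof}

Since $w(x_Q,r(Q))\le\hg_Q$, the lemma gives, for $Q,Q'\in\cD$ and $a\ge1$,
\begin{gather}
\hg_Q\approx w(x,r(Q))\approx\essinf_{aQ\times(0,r(Q))}\gamma\qquad\text{if }x\in aQ,\label{eq:w1}\\
\hg_Q\lesssim\hg_{Q'}\qquad\text{if }Q'\subset aQ.\label{eq:w2}
\end{gather}
It also shows that $\omega(x)\approx\omega(x')$ for $|x-x'|\le a$, and that
$$
\|\varphi\|_0:=\sum_{Q\in\cD_0}\hg_Q\int_Q|\varphi|\approx\int_{\R^n}\omega|\varphi|.
$$

\begin{Def}
For $\Omega=\R^{n+1}$ or $\Omega=\R^{n+1}_+$, the Banach space $W^l_1(\Omega,\gamma)$ consists of the $f\in L_1^{\rm loc}(\Omega)$ whose weak derivatives satisfy
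$$
\|f|W^l_1(\Omega,\gamma)\|=\sum_{|\alpha|\le l}\iint_\Omega\gamma|D^\alpha f|<\infty.
$$
A function $\varphi$ is the trace of $f$, written $\varphi=\Tr f$, if $f(\cdot,t)\to\varphi$ in $L_1^{\rm loc}(\R^n)$ as $t\to0$.
\end{Def}

The weight is bounded away from zero on bounded sets, so $f$ lies in the unweighted space $W^l_1$ on bounded parts of $\Omega$. We use a representative that is absolutely continuous on almost every vertical line, up to $t=0$. Then $\Tr f=f(\cdot,0)$ exists, and $|f(x,0)|\le\int_0^1(|f|+|\partial_tf|)(x,t)\,dt$. By \eqref{eq:A1},
\begin{equation}\label{eq:L1}
\|\Tr f\|_0\le C_\gamma\|f|W^1_1(\R^{n+1}_+,\gamma)\|.
\end{equation}

The next lemma serves both trace estimates, and the one after it serves both extensions. We write $|\nabla^lf|=\sum_{|\alpha|=l}|D^\alpha f|$.

\begin{Lm}\label{L:loc}
Let $l\in\mathbb N$, $a\ge1$, $f\in W^l_1(\R^{n+1}_+,\gamma)$ and $\varphi=\Tr f$. For $Q\in\cD$,
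$$
E^l(aQ)\varphi\lesssim\iint_{aQ\times(0,r(Q))}t^{l-1}|\nabla^lf|\,dx\,dt.
$$
\end{Lm}

\begin{proof}
The inequality is unweighted and scale invariant, so let $r(Q)=1$. The Poincar\'e inequality on $G=aQ\times(1/2,1)$ gives a polynomial $p(x,t)$ of degree less than $l$ such that $g=f-p$ satisfies $\|g|W^l_1(G)\|\lesssim\iint_G|\nabla^lf|$. By Taylor's formula in $t$, for almost all $x$ and all $\tau\in(1/2,1)$,
$$
|\varphi(x)-p(x,0)|\le\sum_{j<l}|\partial_t^jg(x,\tau)|+\int_0^1t^{l-1}|\partial_t^lf(x,t)|\,dt.
$$
Integrate over $(x,\tau)\in G$.
\end{proof}

\begin{Lm}\label{L:sum}
Let $l\in\mathbb N$ and $a\ge1$. For countably many indices $s$, let $\rho_s:\R^n\to(0,1]$ and $u_s\ge0$ be measurable, and let $f_s$ be a continuous function on $\R^{n+1}$ whose weak derivatives satisfy
\begin{equation}\label{eq:maj}
\sum_{|\alpha|\le l}|D^\alpha f_s(x,t)|\lesssim\int_{\{y:\ \max(|x-y|,|t|)<a\rho_s(y)\}}\frac{u_s(y)}{\rho_s(y)^{n+1}}\,dy\quad\text{a.e.}
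\end{equation}
Suppose that $\sum_sf_s(\cdot,0)=\varphi$ almost everywhere and that
$$
M:=\sum_s\int_{\R^n}w(y,\rho_s(y))\,u_s(y)\,dy<\infty.
$$
Then $f=\sum_sf_s$ satisfies $\|f|W^l_1(\R^{n+1},\gamma)\|\lesssim M$ and $\Tr f=\varphi$.
\end{Lm}

\begin{proof}
Multiply \eqref{eq:maj} by $\gamma$, integrate first in $(x,t)$, and use \eqref{eq:w}. This gives $\sum_s\|f_s|W^l_1(\R^{n+1},\gamma)\|\lesssim M$. By \eqref{eq:L1}, the series $\sum_sf_s(\cdot,0)$ converges to $\Tr f$ in the norm $\|\cdot\|_0$. Hence $\Tr f=\varphi$.
\end{proof}

\section{The nonlimiting case}

In this section $l>1$. Put $\gamma_{k,m}=2^{kl}\iint_{Q_{k,m}\times(0,2^{-k})}\gamma$ and
$$
\Delta^l_\xi\varphi(x)=\sum_{i=0}^l(-1)^i\binom li\varphi(x+i\xi),\qquad
\delta^l(Q)\varphi=\frac1{|Q|^2}\int_{|\xi|<r(Q)}\int_Q|\Delta^l_\xi\varphi|\,dx\,d\xi.
$$

\begin{Def}[\cite{T15}]
The space $\wt B^l=\wt B^l(\R^n,\{\gamma_{k,m}\})$ consists of the $\varphi\in L_1^{\rm loc}(\R^n)$ with
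$$
\|\varphi|\wt B^l\|=\|\varphi\|_0+\sum_{k\ge1}\sum_{m\in\Z^n}\gamma_{k,m}\,\delta^l(Q_{k,m})\varphi<\infty.
$$
\end{Def}

Let $v_0=|\varphi|$ and $v_k(x)=2^{kn}\int_{|\xi|<2^{-k}}|\Delta^l_\xi\varphi(x)|\,d\xi$ for $k\ge1$. By \eqref{eq:w1},
\begin{equation}\label{eq:B}
\|\varphi|\wt B^l\|=\sum_{k\ge0}2^{k(l-1)}\sum_{Q\in\cD_k}\hg_Q\int_Qv_k\approx\sum_{k\ge0}2^{k(l-1)}\int_{\R^n}w(y,2^{-k})v_k(y)\,dy.
\end{equation}

\begin{Th}[{\cite[Theorem 3.1]{T15}}]
The operator $\Tr:W^l_1(\R^{n+1},\gamma)\to\wt B^l$ is bounded and has a bounded linear right inverse.
\end{Th}

\begin{proof}
\emph{Step 1: the trace.} Let $\varphi=\Tr f$ and $a=2l+1$. The term $k=0$ of \eqref{eq:B} is estimated by \eqref{eq:L1}. Let $Q\in\cD_k$ with $k\ge1$. Since $\Delta^l_\xi$ annihilates polynomials of degree less than $l$, we have $\int_Qv_k\lesssim E^l(aQ)\varphi$. Lemma~\ref{L:loc} and \eqref{eq:w1} now give
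$$
2^{k(l-1)}\hg_Q\int_Qv_k\lesssim\iint_{aQ\times(0,2^{-k})}(2^kt)^{l-1}\gamma|\nabla^lf|.
$$
For fixed $k$ the cubes $aQ$ have bounded overlap, and $\sum_{k:\,2^kt<1}(2^kt)^{l-1}\le2$. Summing, we get $\|\varphi|\wt B^l\|\lesssim\|f|W^l_1(\R^{n+1},\gamma)\|$.

\emph{Step 2: the extension.} Fix $\eta\in C_0^\infty(B(0,1))$ with $\int\eta=1$, and $\psi\in C_0^\infty(-1,1)$ with $\psi(0)=1$. Put $L_0=0$ and
$$
L_k\varphi=\varphi-2^{kn}\int\eta(2^k\xi)\,\Delta^l_\xi\varphi\,d\xi,\qquad k\ge1.
$$
The term $i=0$ of the difference cancels $\varphi$. So for $k\ge1$ the operator $L_k$ is convolution with $2^{kn}K(2^k\cdot)$, for a fixed $K\in C_0^\infty(B(0,l))$ with $\int K=1$. Also $|\varphi-L_k\varphi|\lesssim v_k$ for all $k\ge0$. For $k\ge1$ define
$$
f_k(x,t)=\psi(2^kt)\,(L_k^2-L_{k-1}^2)\varphi(x)=\psi(2^kt)\,(L_k+L_{k-1})(L_k-L_{k-1})\varphi(x).
$$
We have $|(L_k-L_{k-1})\varphi|\lesssim v_k+v_{k-1}$. Letting the derivatives fall on $\psi$ and on the kernel of $L_k+L_{k-1}$, we obtain \eqref{eq:maj} with
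$$
a=2l,\qquad\rho_k=2^{-k},\qquad u_k=2^{k(l-1)}(v_k+v_{k-1}).
$$
By \eqref{eq:w} and \eqref{eq:B}, $M\lesssim\|\varphi|\wt B^l\|$. Finally, $\sum_{j\le k}f_j(\cdot,0)=L_k^2\varphi$ tends to $\varphi$ at the Lebesgue points of $\varphi$. By Lemma~\ref{L:sum}, $\varphi\mapsto\sum_kf_k$ is the required operator.
\end{proof}

\section{The limiting case}

For $l=1$ the series $\sum_k(2^kt)^{l-1}$ of the previous section is no longer bounded uniformly in $t$. One must therefore keep only some of the scales, and the tilings record which ones.

Fix $\lambda\in\{1,\frac12,\frac14,\dots\}$ and write $\wt Q=(1+\lambda)Q$, so that $\wt Q\subset2Q$. The following notions are those of \cite{T15}.

\begin{Def}
A \emph{tiling} is a family of pairwise disjoint cubes of $\cD$ whose closures cover $\R^n$. A \emph{system of tilings} is a sequence $\{T^s\}_{s\ge0}$ of tilings in which every cube of $T^{s+1}$ lies in a cube of $T^s$.
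\end{Def}

\begin{Def}\label{D:adm}
A system of tilings is \emph{admissible} for $\gamma$ with constants $c_1,c_2\ge1$ if, for all $s\ge0$:
\begin{enumerate}
\item[1)] $\hg_Q\le c_1\hg_{Q'}$ whenever $Q,Q'\in T^s$ and $\wt Q\cap\wt Q'\ne\varnothing$;
\item[2)] $c_2^{-1}\hg_Q\le\hg_{Q'}\le c_2\hg_Q$ whenever $Q\in T^s$, $Q'\in T^{s+1}$ and $Q'\subset Q$;
\item[3)] $r(Q')\le r(Q)/2$ whenever $Q\in T^s$, $Q'\in T^{s+1}$ and $\wt Q\cap\wt Q'\ne\varnothing$;
\item[4)] $r(Q)\ge2^{-l_s}$ for all $Q\in T^s$, with some integers $0=l_0<l_1<\cdots$.
\end{enumerate}
\end{Def}

In particular $T^0=\cD_0$, each $T^s$ is locally finite, and $r(Q)\le2^{-s}$ for $Q\in T^s$.

Call $S^s\subset T^s$ a \emph{covering subfamily} if the cubes $\wt Q$, $Q\in S^s$, cover $\R^n$. For such subfamilies and $\varphi\in L_1^{\rm loc}(\R^n)$ put
$$
N(\varphi,\{S^s\})=\|\varphi\|_0+\sum_{s\ge1}\sum_{Q\in S^s}\hg_Q\,E(\wt Q)\varphi.
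$$
Replacing $E(\wt Q)\varphi$ by $\int_{\wt Q}|\varphi-\varphi_{\wt Q}|$ changes this by a factor of at most $2$.

In \cite{T15} a particular covering subfamily is used, obtained by discarding redundant cubes one at a time. We prove the trace estimate for the whole of $T^s$ and the extension theorem for every covering subfamily. Theorems~\ref{T:tr} and~\ref{T:ext} thus contain Theorems 4.1 and 4.2 of \cite{T15}.

\begin{Th}\label{T:tr}
There are constants $c_1^0,c_2^0$, depending only on $n$ and $C_\gamma$, with the following property. For every $f\in W^1_1(\R^{n+1}_+,\gamma)$ there is a system $\{T^s\}$, admissible with constants $c_1^0,c_2^0$, such that
$$
N(\Tr f,\{T^s\})\le C(n,C_\gamma)\,\|f|W^1_1(\R^{n+1}_+,\gamma)\|.
$$
\end{Th}

\begin{proof}
\emph{Step 1: the stopping rule.} Let $I=\iint_{\R^{n+1}_+}\gamma|\nabla f|$. Choose numbers $t_j\in(0,1)$, $j\ge1$, with $t_{j+1}\le t_j/2$ and $\iint_{0<t<t_j}\gamma|\nabla f|\le2^{-j}I$. The function $h(t)=1+\#\{j:t<t_j\}$ is nonincreasing, and
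\begin{equation}\label{eq:h}
h(1)=1,\quad h(+0)=\infty,\quad h(t/2)\le2h(t),\quad\iint_{\R^{n+1}_+}h(t)\gamma|\nabla f|\le2I.
\end{equation}
For $Q\in\cD$ set
$$
V(Q)=h(r(Q))\essinf_{(x,t)\in6Q\times(0,r(Q))}\frac{\gamma(x,t)}{\omega(x)}.
$$
The definition and \eqref{eq:w1} give
\begin{gather}
V(P)\ge V(Q)\qquad\text{if }6P\subset6Q,\label{eq:V1}\\
V(Q)\approx h(r(Q))\,\hg_Q/\omega(x)\qquad\text{for }x\in6Q.\label{eq:V2}
\end{gather}
If $2P\cap2Q\ne\varnothing$ and $r(P)\le2r(Q)$, then $P\subset8Q$ and $h(r(Q))\le2h(r(P))$. Hence, by \eqref{eq:V2} and \eqref{eq:w2}, there is $D=D(n,C_\gamma)\ge2$ such that
\begin{gather}
V(Q)\le DV(P)\qquad\text{if }2P\cap2Q\ne\varnothing\text{ and }r(P)\le2r(Q),\label{eq:V3}\\
D^{-1}\le V(Q)\le D\qquad\text{if }Q\in\cD_0.\label{eq:V4}
\end{gather}
Put $T^0=\cD_0$ and, for $s\ge1$,
$$
T^s=\{\text{the maximal cubes }Q\in\cD\text{ with }V(Q)>D^s\}.
$$

\emph{Step 2: admissibility.} Comparing $Q$ with the unit cube that contains it, we see from \eqref{eq:V4} that $V(Q)\ge h(r(Q))/D$. Choose integers $0=l_0<l_1<\cdots$ with $h(2^{-l_s})>D^{s+1}$ for $s\ge1$. Every cube of $\cD_{l_s}$ then has $V>D^s$, so $T^s$ is a tiling and 4) holds. By maximality, every cube of $T^{s+1}$ lies in a cube of $T^s$.

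By \eqref{eq:V4}, a cube of $T^s$ with $s\ge1$ is not a unit cube, and its dyadic parent has $V\le D^s$. So \eqref{eq:V3} gives
\begin{equation}\label{eq:level}
D^s<V(Q)\le D^{s+1},\qquad Q\in T^s,\ s\ge1.
\end{equation}

Let $Q,Q'\in T^s$ and $2Q\cap2Q'\ne\varnothing$. We claim that $r(Q')\ge r(Q)/2$. Otherwise $s\ge1$ and $r(Q')\le r(Q)/4$, and the parent $P$ of $Q'$ satisfies
$$
|x_P-x_Q|+3r(P)\le r(Q)+\tfrac{15}2r(Q')<3r(Q).
$$
Thus $6P\subset6Q$, and $V(P)>D^s$ by \eqref{eq:V1}. This contradicts the maximality of $Q'$. By symmetry $r(Q')\le2r(Q)$. It follows that the cubes $2Q$, $Q\in T^s$, have overlap at most $2^{n+1}$. It also follows that $Q'\subset8Q$, so \eqref{eq:w2} gives 1).

Let $Q\in T^s$, $Q'\in T^{s+1}$ and $Q'\subset Q$. Then $\hg_Q\lesssim\hg_{Q'}$ by \eqref{eq:w2}. Since $h(r(Q'))\ge h(r(Q))$, relations \eqref{eq:V2}, \eqref{eq:V4} and \eqref{eq:level} give $\hg_{Q'}/\hg_Q\lesssim V(Q')/V(Q)\le D^3$. This is 2).

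Finally, suppose that $Q\in T^s$, $Q'\in T^{s+1}$, $2Q\cap2Q'\ne\varnothing$ and $r(Q)\le r(Q')$. Then $r(Q)<1$, so $s\ge1$. For the parent $P$ of $Q$, \eqref{eq:V3} gives $V(Q')\le DV(P)\le D^{s+1}$, contrary to \eqref{eq:level}. This proves 3).

\emph{Step 3: the estimate.} Let $\varphi=\Tr f$, $s\ge1$ and $Q\in T^s$. By \eqref{eq:V2} and \eqref{eq:level}, $\hg_Q\lesssim D^s\omega$ on $2Q$. Hence Lemma~\ref{L:loc} yields
$$
\hg_QE(\wt Q)\varphi\le\hg_QE(2Q)\varphi\lesssim D^s\iint_{2Q\times(0,r(Q))}\omega|\nabla f|.
$$
For fixed $s$ these boxes have bounded overlap. Since $V(Q)>D^s$ and $h$ is nonincreasing, they lie, up to a null set, in
$$
U_s=\{(x,t)\in\R^{n+1}_+:D^s\omega(x)<h(t)\gamma(x,t)\}.
$$
Summing a geometric series at each point and using \eqref{eq:h}, we get
$$
\sum_{s\ge1}\sum_{Q\in T^s}\hg_QE(\wt Q)\varphi\lesssim\iint\Bigl(\sum_{s\ge1}D^s\omega\chi_{U_s}\Bigr)|\nabla f|\le2\iint_{\R^{n+1}_+}h\gamma|\nabla f|\le4I.
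$$
Together with \eqref{eq:L1}, this proves the theorem.
\end{proof}

\begin{Th}\label{T:ext}
Let $\{T^s\}$ be admissible with arbitrary constants $c_1,c_2$, and let $S^s\subset T^s$ be covering subfamilies. If $N(\varphi,\{S^s\})<\infty$, then there is $f\in W^1_1(\R^{n+1},\gamma)$ with $\Tr f=\varphi$ and
$$
\|f|W^1_1(\R^{n+1},\gamma)\|\le C(n,C_\gamma,\lambda,c_1,c_2)\,N(\varphi,\{S^s\}).
$$
\end{Th}

\begin{proof}
\emph{Step 1: the radii.} Put $S^0=\cD_0$ and $\mu=\lambda/2$, so that $\wt Q$ is the open $\mu r(Q)$-neighbourhood of $Q$. Define
\begin{equation}\label{eq:d}
d_s(x)=\min_{Q\in T^s}\bigl(\mu r(Q)+\dist(x,Q)\bigr),\qquad\rho_s=d_s/12.
\end{equation}
Each $d_s$ is $1$-Lipschitz, $0<d_s\le\mu2^{-s}$, and $d_0\equiv\mu$. By 3), every point of the closure of $Q\in T^s$ lies in the closure of a smaller cube of $T^{s+1}$, so $d_{s+1}\le d_s$. The Lipschitz bound gives
\begin{equation}\label{eq:slow}
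\rho_s(x)/2<\rho_s(y)<2\rho_s(x)\qquad\text{if }|x-y|<\rho_s(x).
\end{equation}
We need two further properties.
\begin{enumerate}
\item[(a)] For every $x$ there is $Q\in S^s$ with $B(x,\rho_s(x))\subset\wt Q$.
\item[(b)] If $Q\in T^s$ and $x\in\wt Q$, then $w(x,\rho_{s+1}(x))\lesssim\hg_Q$.
\end{enumerate}

To prove (a), let $\varepsilon$ be the power of $2$ with $d_s(x)/6<\varepsilon\le d_s(x)/3$. Take $z\in\varepsilon\Z^n$ with $|z-x|\le\varepsilon/2$, and $Q\in S^s$ with $z\in\wt Q$. Then $3\varepsilon\le d_s(x)\le2\mu r(Q)+\varepsilon/2$, so $\mu r(Q)>\varepsilon$. As $\mu r(Q)$ is a power of $2$, the vertices of $\wt Q$ belong to $\varepsilon\Z^n$. The lattice point $z$ is interior to $\wt Q$, and therefore
$$
\wt Q\supset B(z,\varepsilon)\supset B(x,\varepsilon/2)\supset B(x,\rho_s(x)).
$$

To prove (b), let $R'\in T^{s+1}$ attain the minimum defining $d_{s+1}(x)$. Both $r(R')$ and $|x-x_{R'}|$ are at most $12\rho_{s+1}(x)/\mu$, so Lemma~\ref{L:w} gives $w(x,\rho_{s+1}(x))\lesssim\hg_{R'}$. Take $R\in T^{s+1}$ with $x\in\overline R$, and $P\in T^s$ with $R\subset P$. Since $\dist(x,R')<d_{s+1}(x)\le\mu r(R)$, the cube $R'$ meets $\wt R$. Also $x\in\wt P\cap\wt Q$. By 1) and 2),
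$$
\hg_{R'}\le c_1\hg_R\le c_1c_2\hg_P\le c_1^2c_2\hg_Q.
$$

\emph{Step 2: the oscillations.} Put $u_0=|\varphi|$ and
$$
u_{s+1}(y)=\rho_s(y)^{-n}\int_{B(y,\rho_s(y))}|\varphi(y)-\varphi(z)|\,dz,\qquad s\ge0.
$$
Let $b_Q$ be a constant of best approximation to $\varphi$ in $L_1(\wt Q)$. By (a) and (b),
\begin{multline*}
\int_{\R^n}w(y,\rho_{s+1}(y))\,u_{s+1}(y)\,dy\\
\lesssim\sum_{Q\in S^s}\hg_Q\iint_{\substack{y,z\in\wt Q\\|y-z|<\rho_s(y)}}\frac{|\varphi(y)-b_Q|+|\varphi(z)-b_Q|}{\rho_s(y)^n}\,dy\,dz\lesssim\sum_{Q\in S^s}\hg_QE(\wt Q)\varphi.
\end{multline*}
In the last step we used that the kernel $\rho_s(y)^{-n}\chi_{\{|y-z|<\rho_s(y)\}}$ has integral $2^n$ in $z$ and, by \eqref{eq:slow}, at most $8^n$ in $y$. For $s=0$ the right-hand side is $\lesssim\|\varphi\|_0$. Since $\rho_0\equiv\mu/12$, also $\int w(y,\rho_0)u_0(y)\,dy\lesssim\|\varphi\|_0$. Thus
\begin{equation}\label{eq:M}
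M=\sum_{s\ge0}\int_{\R^n}w(y,\rho_s(y))\,u_s(y)\,dy\lesssim N(\varphi,\{S^s\}).
\end{equation}

\emph{Step 3: the series.} Fix $\eta\in C_0^\infty(B(0,1/4))$ with $\int\eta=1$, and put
$$
K_s(x,y)=\rho_s(x)^{-n}\eta\Bigl(\frac{y-x}{\rho_s(x)}\Bigr),\qquad\varphi_s(x)=\int K_s(x,y)\varphi(y)\,dy.
$$
The function $\varphi_s$ is a smooth function of $(x,r)$ evaluated at $r=\rho_s(x)$. So it is locally Lipschitz, and we may differentiate under the integral sign at the points where $\rho_s$ is differentiable. At these points
$$
|K_s(x,y)|+\rho_s(x)|\nabla_xK_s(x,y)|\lesssim\rho_s(x)^{-n}\chi_{\{|x-y|<\rho_s(x)/4\}}.
$$
Let $g_0=\varphi_0$ and $g_s=\varphi_s-\varphi_{s-1}$ for $s\ge1$. Each kernel has integral $1$ in its second variable, so for $s\ge1$
$$
g_s(x)=\iint K_s(x,y)K_{s-1}(x,z)\bigl(\varphi(y)-\varphi(z)\bigr)\,dz\,dy.
$$
Only points with $|x-y|<\rho_s(x)/4$ and $|x-z|<\rho_{s-1}(x)/4$ contribute to this integral or to its gradient. For them, $\rho_s\le\rho_{s-1}$ and \eqref{eq:slow} give $\rho_{s-1}(y)\approx\rho_{s-1}(x)$ and $|y-z|<\rho_{s-1}(x)/2<\rho_{s-1}(y)$. Integrating first in $z$, we obtain for almost all $x$
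\begin{equation}\label{eq:g}
|g_s(x)|+\rho_s(x)|\nabla g_s(x)|\lesssim\rho_s(x)^{-n}\int_{B(x,\rho_s(x))}u_s(y)\,dy.
\end{equation}
For $s=0$ the same inequality follows directly from the bound on $K_0$. Now define the locally Lipschitz functions
$$
f_s(x,t)=\max\Bigl\{0,\,1-\frac{|t|}{\rho_s(x)}\Bigr\}\,g_s(x),\qquad s\ge0.
$$
The first factor vanishes for $|t|\ge\rho_s(x)$, and its gradient is $\lesssim1/\rho_s(x)$. Hence \eqref{eq:g} and \eqref{eq:slow} give \eqref{eq:maj} with $l=1$ and $a=2$. Moreover, $\sum_{j\le s}f_j(\cdot,0)=\varphi_s$ tends to $\varphi$ at the Lebesgue points of $\varphi$, because $\rho_s\to0$. By \eqref{eq:M} and Lemma~\ref{L:sum}, $f=\sum_sf_s$ is the required function.
\end{proof}

\begin{Def}
Fix any rule that selects a covering subfamily $S^s$ from each tiling $T^s$, for example that of \cite{T15}, or simply $S^s=T^s$. The space $Z=Z(\{\gamma_{k,m}\},c_1,c_2)$ consists of the $\varphi\in L_1^{\rm loc}(\R^n)$ for which
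$$
\|\varphi|Z\|=\inf N(\varphi,\{S^s\})<\infty.
$$
The infimum is over all systems of tilings admissible with constants $c_1,c_2$.
\end{Def}

We use the Bartle--Graves theorem \cite{BG} in the following form \cite[Proposition 7.2]{Mic}. If $A$ is a bounded linear map of a Banach space $X$ onto a Banach space $Y$, then there is a continuous map $G:Y\to X$ with $AG(y)=y$ and $\|G(y)\|\le2\inf\{\|x\|:Ax=y\}$ for all $y\in Y$.

We can now state the main result.

\begin{Ca}[{\cite[Corollary 4.1]{T15}}]\label{C:main}
Let $c_1\ge c_1^0$ and $c_2\ge c_2^0$, and let $\Omega$ be $\R^{n+1}_+$ or $\R^{n+1}$. Then $Z$ is the space of traces of $W^1_1(\Omega,\gamma)$, and
\begin{equation}\label{eq:equiv}
\|\varphi|Z\|\approx\inf\bigl\{\|f|W^1_1(\Omega,\gamma)\|:\Tr f=\varphi\bigr\},
\end{equation}
with constants depending only on $n,C_\gamma,\lambda,c_1,c_2$. The operator $\Tr:W^1_1(\Omega,\gamma)\to Z$ is continuous. It has a right inverse $\Ext:Z\to W^1_1(\Omega,\gamma)$, in general nonlinear, which is continuous and satisfies $\|\Ext\varphi|W^1_1(\Omega,\gamma)\|\lesssim\|\varphi|Z\|$.
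\end{Ca}

\begin{proof}
A system remains admissible when $c_1,c_2$ are increased, and $N(\varphi,\{S^s\})\le N(\varphi,\{T^s\})$. So Theorem~\ref{T:tr} gives $\|\Tr f|Z\|\lesssim\|f|W^1_1(\Omega,\gamma)\|$. Theorem~\ref{T:ext}, applied to an almost minimizing system, gives surjectivity and the opposite inequality in \eqref{eq:equiv}. The kernel of $\Tr$ is closed by \eqref{eq:L1}, so the right-hand side of \eqref{eq:equiv} is a complete norm on $Z$. The Bartle--Graves theorem provides $\Ext$.
\end{proof}

\begin{Remark}
By \eqref{eq:equiv}, the space $Z$ is linear and complete. Up to equivalence of norms, it does not depend on $\lambda$, on the rule selecting $S^s$, or on the constants $c_1\ge c_1^0$ and $c_2\ge c_2^0$. We have not tried to optimize $c_1^0$ and $c_2^0$.
\end{Remark}

\begin{Remark}
If $\gamma\equiv1$, then $T^s=\cD_{l_s}$ is admissible for any integers $0=l_0<l_1<\cdots$. For $\varphi\in L_1(\R^n)$, continuity of translations gives $\sum_{Q\in\cD_k}E(2Q)\varphi\to0$ as $k\to\infty$. Taking $l_s$ to grow quickly, we find that $\|\varphi|Z\|=\|\varphi|L_1(\R^n)\|$, and Corollary~\ref{C:main} becomes Gagliardo's theorem.
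\end{Remark}

\end{document}
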